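\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{natbib,amsmath,amsthm,amssymb,booktabs,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Psym}{\mathsf{P}}
\newcommand{\Sum}{\mathop{\mathsf{\Sigma}}\nolimits}
\newcommand{\succR}{\mathrm{succ}\exists\mathbb{R}}
\newcommand{\succETR}{\mathrm{succETR}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\Lbig}{\mathcal{L}_{\mathrm{causal}}(N)}
\newcommand{\Lsmall}{\mathcal{L}_{\mathrm{prob}}^{\circ+\mathrm{closed}}(N)}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\num}{\operatorname{num}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\bit}[2]{\langle #1\,{:}\,#2\rangle}

\title{On the Complexity of Probabilistic and Causal Reasoning\\ with Summation: A Direct Proof}
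\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{IIM} show that, when random variables have a fixed finite range, satisfiability for counterfactual probability logic with summation is complete for $\succR$, the succinct existential theory of the reals. Their upper bound rests on a characterization of this class by real RAMs, due to \citet{BDLZ}. Their lower bound is quoted from \citet{ZBL}, who reach it through a chain of normal forms. We prove the theorem from the definition of $\succR$, with one explicit reduction in each direction. The proof uses no model of real computation and no bound on the size of real solutions. It covers free variables, coefficients and conditional probabilities, and it also shows that free variables without summation already suffice for hardness.
\end{abstract}

\section{Introduction and Motivation}

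A summation operator lets a short formula constrain exponentially many probabilities. This has a computational price. Without the operator, satisfiability for polynomial probability logic is $\exists\mathbb{R}$-complete, whether or not the events are causal \citep{MII}. With it, \citet{ZBL} found the probabilistic and interventional problems to be complete for an exponential analogue, $\succR$. They left open the counterfactual case. \citet[Theorem~3]{IIM} settled it, for a language that also has free variables and numerical coefficients, and \citet{DZBL} independently settled it without these two features. The subject of this paper is that completeness theorem, restated as Theorem~\ref{thm:main} below.

The existing proofs draw on a good deal of machinery. For the upper bound, both papers give an exponential-time algorithm for a nondeterministic real RAM. They then invoke the theorem of \citet{BDLZ} that such algorithms decide exactly $\succR$, which is a succinct version of the real Cook--Levin theorem of \citet{EHM}. For the lower bound, both rely on the reduction of \citet{ZBL}, which \citet{BDLZ} later freed of conditional probabilities. That reduction passes through several intermediate problems. In one of them the unknowns are confined to a small interval, in the manner of \citet{AAM}, and confining them takes an a priori bound on solutions of polynomial systems \citep{GV}.

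Two examples indicate why none of this is needed.

\begin{example}[Counterfactuals as polynomials]\label{ex:poly}
Suppose that $X$ precedes $Y$, and that a causal model is a mixture of deterministic models with weights $p_1,\dots,p_m$. Let $e_{w,x,y}\in\{0,1\}$ record whether $Y$ responds to $X=x$ with $y$ in the $w$th of them. Then the probability of $[X=1]Y=1\land[X=2]Y=2$ is
\[
\sum_{w} p_w\, e_{w,1,1}\, e_{w,2,2}.
\]
Every counterfactual probability has such an expression, so a causal formula can be rewritten directly as a formula about real numbers. The result is exponentially large but only polynomially deep, and one can find any node by walking down from the root. This makes it succinct, with no machine to simulate.
\end{example}

\begin{example}[Reals as ratios]\label{ex:ratio}
The system $x_0=2$, $x_{i+1}=x_i^2$ has an enormous solution. To turn its unknowns into probabilities by a prescribed rescaling, one must know how enormous. We can instead let the model choose the scale. Writing $x_i=q_i/\rho$ gives
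\[
\rho>0,\qquad q_0=2\rho,\qquad q_{i+1}\,\rho=q_i^2 .
\]
These conditions are homogeneous, so any solution can be shrunk until all its entries are probabilities. No estimate of its size is involved.
\end{example}

Section~\ref{sec:complexity} turns these examples into the two halves of the proof. It uses two outside facts. The first is the theorem of \citet{Car}: a point in the convex hull of a subset of $\mathbb{R}^n$ is a convex combination of at most $n+1$ points of that subset. The second is that a polynomial-time algorithm can be converted, in polynomial time, into a Boolean circuit for a given input length \citep[Chapter~6]{AB}.

Several of the devices we use are familiar. Mixtures of deterministic models are the response functions of \citet{BP}, and bounding their support follows \citet{FHM}, \citet{MII} and \citet{IIM}. Assigning an unknown to each node of a formula goes back to \citet{Tse}, and homogenization is classical. Unfolding sums into succinct trees, arithmetizing Boolean conditions under a sum, and merging equations into a sum of squares all appear in the work of \citet{ZBL} and \citet{BDLZ}. Our contribution is to combine these into two reductions that bypass the machine characterization and the bounded normal form. We do not revisit the axiomatizations of \citet{IIM} or their results on unbounded ranges.

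\section{Preliminaries}

We recall the setting of \citet{IIM}. Throughout, $N\ge2$ is a fixed integer and $[N]=\{1,\dots,N\}$.

\subsection{Syntax}

There is a countably infinite set $\mathbf{V}$ of random variables. Each $V\in\mathbf{V}$ has its own \emph{constants} $c^V_1,\dots,c^V_N$ and its own infinite supply of \emph{range variables} $v,v',\dots$. We call both \emph{symbols} of $V$. With $d,d'$ standing for symbols of $V$, the language $\Lbig$ is generated as follows:
\begin{align*}
\text{interventions}\quad \alpha &::= \top \mid V=d \mid \alpha\land\alpha\\
\text{outcomes}\quad \beta &::= \top \mid V=d \mid \neg\beta \mid \beta\land\beta\\
\text{events}\quad \delta &::= [\alpha]\beta \mid \neg\delta \mid \delta\land\delta\\
\text{terms}\quad \mathsf{t} &::= \Psym(\delta\,|\,\delta) \mid \Sum_v\mathsf{t} \mid \mathsf{t}+\mathsf{t} \mid \mathsf{t}\cdot\mathsf{t} \mid -\mathsf{t} \mid d\\
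\text{formulas}\quad \varphi &::= d\equiv d' \mid \mathsf{t}\succsim\mathsf{t} \mid \neg\varphi \mid \varphi\land\varphi .
\end{align*}
We identify $\beta$ with $[\top]\beta$, and write $\Psym(\delta)$ for $\Psym(\delta\,|\,\top)$ and $\underline0$ for $\Psym(\neg\top)$. The relations $\approx$ and $\succ$ are defined from $\succsim$ in the usual way. The sans-serif $\Sum$ belongs to the language, while $\sum$ and $\prod$ stand for sums and products written out in full.

Three restrictions can be imposed independently: no interventions (subscript ``prob''), no free range variables (superscript ``closed''), and no terms $-\mathsf{t}$ or $d$ (superscript $\circ$). This gives eight languages, of which $\Lbig$ is the largest and $\Lsmall$ the smallest.

\subsection{Semantics}

\begin{definition}
A \emph{model} $\mathfrak{M}\in\mathcal{M}_N$ consists of a probability space of exogenous settings $\mathbf{u}$ and, for each $V\in\mathbf{V}$, a structural function with values in $[N]$ and a bijection from the constants of $V$ onto $[N]$. The model is \emph{recursive}: for some well-order of $\mathbf{V}$, the function of each $V$ depends only on $\mathbf{u}$ and the variables before $V$. It is \emph{measurable}: under every finite intervention, the value of each $V$ is a measurable function of $\mathbf{u}$.
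\end{definition}

Call an expression \emph{ground} if its constants and free range variables have been replaced by numbers in $[N]$. A ground intervention $\alpha$ replaces the functions of the variables it mentions by the stated values. The resulting equations have a unique solution at each $\mathbf{u}$, and $[\alpha]\beta$ holds at $\mathbf{u}$ if that solution satisfies $\beta$.\footnote{If $\alpha$ gives one variable two values, we count $[\alpha]\beta$ as false. Counting it as true, or letting the last value prevail, would change only that case of \eqref{eq:box} below.} Each ground event thus has a probability $\mathbb{P}(\delta)$.

The term $\Psym(\delta\,|\,\delta')$ denotes $\mathbb{P}(\delta\land\delta')/\mathbb{P}(\delta')$, and is undefined if $\mathbb{P}(\delta')=0$. A symbol denotes its value, and $\Sum_v\mathsf{t}$ denotes $\mathsf{t}[v/1]+\dots+\mathsf{t}[v/N]$. A compound term is undefined exactly when one of its parts is. The formula $\mathsf{t}\succsim\mathsf{t}'$ holds if both terms are defined and the first is at least the second. The symbol $\equiv$ expresses equality of values, and the connectives are classical.

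\begin{definition}
We write $\mathfrak{M}\vDash\varphi$ if $\varphi$ holds in $\mathfrak{M}$ under every assignment $\iota$ of values to its free range variables. For finite $\Gamma$, the model satisfies the \emph{sequent} $\Gamma\Rightarrow\varphi$ if $\mathfrak{M}\vDash\varphi$ or $\mathfrak{M}\nvDash\gamma$ for some $\gamma\in\Gamma$. The problem $\SAT_{\mathcal{L}}$ asks whether a given sequent of $\mathcal{L}$ is satisfied by some model.
\end{definition}

\begin{remark}
\citet{IIM} define $\mathcal{M}_N$ by requiring each range to be a set of $N$ positive integers, and take this set to be $[N]$ in their proof. We have done likewise. For the $\circ$-languages it makes no difference, since values can be renamed. With coefficients some bound on the values is necessary. Otherwise $q(c_1^{V_1},\dots,c_1^{V_n})\approx\underline0$ would be satisfiable exactly when the polynomial $q$ has a root in positive integers, which is undecidable \citep{Mat}. The assumption $N\ge2$ is also necessary, since for $N=1$ a sequent can simply be evaluated.
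\end{remark}

\subsection{Complexity}

An \emph{ETR formula} is a quantifier-free formula built from real unknowns and $0,1,+,\cdot,=,<,\le,\land,\lor,\neg$.

\begin{definition}[\citealt{ZBL}]
Let $C$ be a Boolean circuit whose inputs are \emph{addresses} $u\in\{0,1\}^k$. The output $C(u)$ either marks $u$ as unused, or gives a label for $u$ and the addresses of its parent and children. A label is one of the signs above or an unknown $x_j$ with $j\in\{0,1\}^k$. The circuit \emph{computes} $\Phi$ if these records describe the parse tree of $\Phi$, with the root at the fixed address $0\cdots01$. The problem $\succETR$ asks whether $C$ computes a formula that is satisfiable over $\mathbb{R}$. The class $\succR$ consists of the problems that reduce to $\succETR$ in polynomial time.
\end{definition}

\section{Complexity of Satisfiability}\label{sec:complexity}

\begin{theorem}[{\citealt[Theorem~3]{IIM}}]\label{thm:main}
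$\SAT_{\Lbig}$ over $\mathcal{M}_N$ is complete for $\succR$. The same holds for each of the eight languages.
\end{theorem}

Since every one of the languages lies between the largest and the smallest, the theorem follows from two polynomial-time reductions.

\begin{proposition}\label{prop:upper}
$\SAT_{\Lbig}$ reduces to $\succETR$.
\end{proposition}

\begin{proposition}\label{prop:lower}
$\succETR$ reduces to $\SAT_{\Lsmall}$, by formulas with no conditional probabilities.
\end{proposition}

\subsection{Membership}

\begin{definition}
Let $\prec$ be a linear order on a finite set $\mathbf{X}\subset\mathbf{V}$, and let $\pre(X)$ be the set of predecessors of $X$ in $\mathbf{X}$. A \emph{$\prec$-table} $f$ is a family of functions $f_X:[N]^{\pre(X)}\to[N]$, one for each $X\in\mathbf{X}$.
\end{definition}

A table is a deterministic recursive model on $\mathbf{X}$, so it makes each ground event $\delta$ over $\mathbf{X}$ true or false. Let $\delta(f)\in\{0,1\}$ be that truth value.

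\begin{lemma}[Small mixtures]\label{lem:mix}
Let $\mathcal{E}$ be a set of fewer than $m$ ground events over $\mathbf{X}$. The vectors $(\mathbb{P}(\delta))_{\delta\in\mathcal{E}}$ that arise from models are exactly the vectors
\[
\Big(\sum_{w=1}^m p_w\,\delta(f^w)\Big)_{\delta\in\mathcal{E}},
\]
where $f^1,\dots,f^m$ are tables for a common order $\prec$, and the $p_w$ are nonnegative with sum $1$.
\end{lemma}

\begin{proof}
Such a mixture is realized by the model that draws $w$ with probability $p_w$, follows $f^w$ on $\mathbf{X}$, and keeps all other variables constant.

Conversely, take a model and let $\prec$ be the restriction of its well-order to $\mathbf{X}$. Define $f^{\mathbf{u}}_X(\mathbf{x})$ to be the value of $X$ at $\mathbf{u}$ under the intervention $\pre(X)=\mathbf{x}$. Consider an intervention $\alpha$ on variables of $\mathbf{X}$ that leaves $X$ alone, and let $\mathbf{x}$ be the values of $\pre(X)$ at $\mathbf{u}$ under $\alpha$. By induction along the well-order, the interventions $\alpha$ and $\pre(X)=\mathbf{x}$ give the same value to every variable up to and including $X$. Indeed, a variable in $\pre(X)$ agrees by the choice of $\mathbf{x}$, and any other is computed by its own function from earlier values. So $X$ takes the value $f^{\mathbf{u}}_X(\mathbf{x})$ under $\alpha$. The model at $\mathbf{u}$ and the table $f^{\mathbf{u}}$ therefore have the same solution on $\mathbf{X}$ under every such intervention, and satisfy the same events.

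There are finitely many tables, and each set $\{\mathbf{u}:f^{\mathbf{u}}=f\}$ is measurable. Hence $(\mathbb{P}(\delta))_{\delta}$ is a convex combination of the vectors $(\delta(f))_{\delta}\in\mathbb{R}^{\mathcal{E}}$. By Carath\'eodory's theorem, $m$ of them suffice.
\end{proof}

\begin{lemma}[Shallow formulas]\label{lem:shallow}
Suppose that each input $I$ determines an ETR formula $\Phi_I$ of depth polynomial in $|I|$. Suppose also that, given $I$ and a path $\pi\in\{0,1\}^*$ from the root, one can find in polynomial time the label at $\pi$, or report that there is no node there. Then a circuit computing $\Phi_I$ can be built from $I$ in polynomial time.
\end{lemma}

\begin{proof}
Choose a polynomial $k$ exceeding both the depth and the length of the names of unknowns. Give the node at $\pi$ the address $0\cdots01\pi$. The addresses of its parent and children are obtained by deleting or appending a bit. So the record at each address is computable in polynomial time, and we convert this algorithm into a circuit.
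\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\Gamma\Rightarrow\varphi$ have length $L$, and let $\mathbf{X}$ be the set of its random variables. Let $\mathcal{E}$ contain all ground instances of $\delta\land\delta'$ and $\delta'$, for each subterm $\Psym(\delta\,|\,\delta')$. Then $|\mathcal{E}|<m$, where $m=2LN^L+1$. Whether a model satisfies the sequent depends only on the probabilities of these events and on the interpretation $\kappa$ of the constants of $\mathbf{X}$. By Lemma~\ref{lem:mix}, we are looking for $\kappa$, an order $\prec$, and a mixture of $m$ $\prec$-tables. Fix $\prec$ for now. We use an unknown $\mu$ with $\mu+1=0$ to express subtraction.

\begin{enumerate}
\item \emph{Mixtures.} Take unknowns $p_w$ and $e_{w,X,\mathbf{x},j}$, for $w\in[m]$, $X\in\mathbf{X}$, $\mathbf{x}\in[N]^{\pre(X)}$ and $j\in[N]$. Let $\mathrm{Mix}_\prec$ be the conjunction of all the conditions
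\[
p_w\ge0,\qquad \sum_w p_w=1,\qquad e_{w,X,\mathbf{x},j}^2=e_{w,X,\mathbf{x},j},\qquad \sum_j e_{w,X,\mathbf{x},j}=1 .
\]
Its solutions correspond exactly to mixtures, with $e_{w,X,\mathbf{x},j}=1$ meaning $f^w_X(\mathbf{x})=j$. The claims in the next three steps concern any such solution and the model it describes.

\item \emph{Events.} For ground events, put
\begin{equation}\label{eq:box}
E_w([\alpha]\beta)=\sum_{\substack{\mathbf{x}\in[N]^{\mathbf{X}}\\ \mathbf{x}\text{ satisfies }\alpha\land\beta}}\ \ \prod_{X\in\mathbf{X}\text{ not in }\alpha} e_{w,X,\mathbf{x}|_{\pre(X)},\mathbf{x}_X},
\end{equation}
and put $E_w(\neg\delta)=1-E_w(\delta)$ and $E_w(\delta\land\delta')=E_w(\delta)E_w(\delta')$. For $\mathbf{x}$ satisfying $\alpha$, the product in \eqref{eq:box} is $1$ if $\mathbf{x}$ is the solution of $f^w$ under $\alpha$, and $0$ otherwise. Thus $E_w(\delta)=\delta(f^w)$, and
\[
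W(\delta)=\sum_w p_w\,E_w(\delta)
\]
is the probability of $\delta$.

\item \emph{Terms.} Give each ground term a numerator and a denominator as below, reading $\Sum_v\mathsf{t}$ as $\mathsf{t}[v/1]+\dots+\mathsf{t}[v/N]$.
\begin{center}
\begin{tabular}{@{}lll@{}}\toprule
Term & $\num$ & $\den$\\ \midrule
$\Psym(\delta\,|\,\delta')$ & $W(\delta\land\delta')$ & $W(\delta')$\\
$j\in[N]$ & $1+\dots+1$ ($j$ times) & $1$\\
$-\mathsf{t}$ & $-\num\mathsf{t}$ & $\den\mathsf{t}$\\
$\mathsf{t}\cdot\mathsf{t}'$ & $\num\mathsf{t}\cdot\num\mathsf{t}'$ & $\den\mathsf{t}\cdot\den\mathsf{t}'$\\
$\mathsf{t}+\mathsf{t}'$ & $\num\mathsf{t}\cdot\den\mathsf{t}'+\num\mathsf{t}'\cdot\den\mathsf{t}$ & $\den\mathsf{t}\cdot\den\mathsf{t}'$\\ \bottomrule
\end{tabular}
\end{center}
By induction, $\den\mathsf{t}\ge0$, with equality exactly when $\mathsf{t}$ is undefined. Otherwise $\mathsf{t}$ has the value $\num\mathsf{t}/\den\mathsf{t}$.

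\item \emph{Formulas.} For a ground formula $\chi$, obtain $\chi^*$ by replacing each $j\equiv j'$ with $0=0$ or $0=1$, as appropriate, and each $\mathsf{t}\succsim\mathsf{t}'$ with
\[
\den\mathsf{t}\cdot\den\mathsf{t}'>0\ \land\ \num\mathsf{t}\cdot\den\mathsf{t}'\ge\num\mathsf{t}'\cdot\den\mathsf{t}.
\]
Then $\chi^*$ is true exactly when $\chi$ holds in the model.
\end{enumerate}
Write $\chi_{\kappa,\iota}$ for $\chi$ made ground by $\kappa$ and $\iota$. The sequent is therefore satisfiable if and only if the following ETR formula is:
\[
\Phi\;=\;(\mu+1=0)\ \land\ \bigvee_{\prec,\,\kappa}\Big(\mathrm{Mix}_\prec\land\Big(\bigwedge_\iota\varphi_{\kappa,\iota}^*\ \lor\ \bigvee_{\gamma\in\Gamma}\bigvee_\iota\neg\gamma_{\kappa,\iota}^*\Big)\Big).
\]

It remains to check the hypotheses of Lemma~\ref{lem:shallow}. The index of each operator $\sum,\prod,\bigwedge,\bigvee$ above ranges over strings of polynomial length that pass a polynomial-time test. Write the operator as a complete binary tree over all strings of that length, with its neutral element at the leaves that fail the test. Each defining clause then adds only polynomial depth. Each clause passes either to a proper subexpression of the input or to a later stage in the list $\Phi$, $(\cdot)^*$, $\num/\den$, $W$, $E_w$. So a branch meets $O(L)$ clauses, and $\Phi$ has polynomial depth. To find the label at $\pi$, follow $\pi$ down from the root, remembering the current clause, the current subexpression, and the values of the indices and range variables chosen so far. This takes polynomial time.
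\end{proof}

\subsection{Hardness}

We first replace a succinct formula by equations of finitely many shapes. The unknowns remain unbounded.

\begin{lemma}[Local equations]\label{lem:local}
There is a fixed finite set $\mathcal{Q}$ of integer polynomials, in four variables and of degree at most four, with the following property. From a circuit $C$ one can compute in polynomial time a number $r$ and circuits $D_Q$, for $Q\in\mathcal{Q}$, such that $C\in\succETR$ if and only if some $\xi:\{0,1\}^r\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:system}
Q\big(\xi(s_1),\dots,\xi(s_4)\big)=0\quad\text{whenever }D_Q\text{ accepts }(s_1,\dots,s_4).
\end{equation}
\end{lemma}

\begin{proof}
Besides the $x_j$, take unknowns $z_u,y_u,h_u$ for each address $u$, and name all of them by strings of length $r=k+2$.

Suppose first that $C$ computes a formula. At each node $u$ impose the equations below, where $z=z_u$, $y=y_u$, and $a,b$ are the $z$-unknowns of the children of $u$.
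\begin{center}
\begin{tabular}{@{}cl@{\qquad\qquad}cl@{}}\toprule
Label & Equation & Label & Equations\\ \midrule
$\ell\in\{0,1,x_j\}$ & $z=\ell$ & $\lor$ & $z=a+b-ab$\\
$+$ & $z=a+b$ & $=$ & $z(a-b)=0,\quad 1-z=(a-b)y$\\
$\cdot$ or $\land$ & $z=ab$ & $\le$ & $z(b-a-y^2)=0,\quad (1-z)\big((a-b)y^2-1\big)=0$\\
$\neg$ & $z=1-a$ & $<$ & $(1-z)(a-b-y^2)=0,\quad z\big((b-a)y^2-1\big)=0$\\ \bottomrule
\end{tabular}
\end{center}
Consider the label $\le$. If $a\le b$, the second equation forces $z=1$, and $y^2=b-a$ solves the first. If $a>b$, the first forces $z=0$, and $y^2=1/(a-b)$ solves the second. The label $<$ is symmetric. For $=$, the equations force $z=1$ if $a=b$, and otherwise $z=0$ with $y=1/(a-b)$. By induction from the leaves, every choice of the $x_j$ extends to a solution, and in every solution $z_u$ is the value or truth value of node $u$. Add the equation $z=1$ at the root. The system is then solvable exactly when the formula is satisfiable.

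To reject circuits that compute no formula, impose $1=0$ in place of these equations at any address with a local defect. The defects are an unreadable record, a pointer that is not reciprocated, children that coincide or are of the wrong number or sort, a used non-root address with no parent, and a root that is unused, has a parent, or is a term. At every other used non-root address, add $h_u=h_{\mathrm{parent}(u)}+1$. These last equations are solvable exactly when the parent pointers have no cycle. In the absence of defects and cycles, the records form a parse tree.

Every equation imposed at $u$ has one of finitely many shapes, has degree at most four, and involves at most three unknowns besides $z_u$. Write it as $Q=0$, with $z_u$ as the first argument of $Q$ and in any spare positions. Given $(s_1,\dots,s_4)$, we can read $u$ from $s_1$ and list the equations at $u$ by evaluating $C$ a bounded number of times. This polynomial-time test yields the circuits $D_Q$.
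\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We express \eqref{eq:system} using random variables $A_1,\dots,A_r,S,R$. For each of them, write $\bar0$ and $\bar1$ for its first two constants, whose values we identify with the bits $0$ and $1$. Put $\rho=\Psym(R=\bar1)$, and let $\mathrm{Pos}$ be the formula
\[
\rho\succ\underline0\ \land\ \bigwedge_{j\le r}\big(\Psym(A_j=\bar0)\succ\underline0\ \land\ \Psym(A_j=\bar1)\succ\underline0\big).
\]

\begin{enumerate}
\item \emph{Unknowns.} For a tuple $\mathbf{s}$ of range variables of $A_1,\dots,A_r$, put
\[
T(\mathbf{s})=\Psym(\mathbf{A}=\mathbf{s}\land S=\bar1)-\Psym(\mathbf{A}=\mathbf{s}\land S=\bar0).
\]
Any model of $\mathrm{Pos}$ defines a function $\xi(s)=T(s)/\rho$ on $\{0,1\}^r$. Conversely, \emph{every} function $\xi:\{0,1\}^r\to\mathbb{R}$ arises in this way. Choose $0<\varepsilon\le1$ with $\varepsilon|\xi(s)|\le1$ for all $s$. Let $\mathbf{A}$ be uniform on $\{0,1\}^r$, let the bit $S$ be $1$ with probability $(1+\varepsilon\xi(s))/2$ given $\mathbf{A}=s$, and let the bit $R$ be $1$ with probability $\varepsilon2^{-r}$, independently. Then $\mathrm{Pos}$ holds and $T(s)=\varepsilon2^{-r}\xi(s)=\rho\,\xi(s)$. This distribution is realized by the model whose exogenous setting is the outcome itself.

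\item \emph{Circuits.} We may assume that $D_Q$ consists of binary NAND gates. Give each of its wires a separate range variable. The $j$th bit of each of the four inputs gets a range variable of $A_j$, which yields tuples $\mathbf{s}_1,\dots,\mathbf{s}_4$. The output of each gate gets a range variable of $A_1$. For a range variable $v$ of $A_j$ and a bit $b$, put
\[
\bit{v}{b}=\Psym(A_j=v\land A_j=\bar b).
\]
Under $\mathrm{Pos}$, this is positive if $v$ has the value $b$, and zero otherwise. Now let
\[
G_Q=\bit{v_{\mathrm{out}}}{1}\cdot\prod_{\text{inputs }v}\big(\bit{v}{0}+\bit{v}{1}\big)\cdot\prod_{\substack{\text{gates}\\ v''=\mathrm{NAND}(v,v')}}\ \sum_{b,b'\in\{0,1\}}\bit{v}{b}\,\bit{v'}{b'}\,\bit{v''}{1-bb'}.
\]
This term is nonnegative. Under $\mathrm{Pos}$, it is positive exactly when the range variables hold bits that form an accepting computation of $D_Q$.

\item \emph{Equations.} Since $Q$ has degree at most four,
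\[
H_Q=\rho^4\,Q\big(T(\mathbf{s}_1)/\rho,\dots,T(\mathbf{s}_4)/\rho\big)
\]
is a polynomial in $\rho$ and the $T(\mathbf{s}_i)$. With one summation operator for each wire of $D_Q$, let
\begin{equation}\label{eq:psi}
\psi_C\;=\;\mathrm{Pos}\ \land\ \bigwedge_{Q\in\mathcal{Q}}\Big(\Sum_{\text{wires of }D_Q}\ G_Q\cdot H_Q\cdot H_Q\ \approx\ \underline0\Big).
\end{equation}
\end{enumerate}
All summands in \eqref{eq:psi} are nonnegative. So a model of $\mathrm{Pos}$ satisfies $\psi_C$ exactly when $H_Q$ vanishes on every accepting computation of every $D_Q$, that is, exactly when its function $\xi$ satisfies \eqref{eq:system}. Since every $\xi$ occurs, Lemma~\ref{lem:local} shows that the sequent $\emptyset\Rightarrow\psi_C$ is satisfiable if and only if $C\in\succETR$.

Finally, we remove the minus signs. The square $H_Q^2$ is a fixed integer polynomial in nine probabilities. Write it as $H^+-H^-$, where $H^+$ and $H^-$ are sums of products of these probabilities, and replace the equation for $Q$ by $\Sum\,G_Q\cdot H^+\approx\Sum\,G_Q\cdot H^-$. The resulting formula lies in $\Lsmall$, has no conditional probabilities, and is computable from $C$ in polynomial time.
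\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The proof does not depend on the finer conventions in the definition of $\succETR$. Lemma~\ref{lem:local} accepts arbitrary addressing and arbitrary negations. Proposition~\ref{prop:upper} produces trees whose addresses are paths from the root. It can also produce them with negations absorbed into the atoms, as \citet{ZBL} require, since the walk can remember the parity of the negations it has passed. If each constant $c^V_j$ is required to denote $j$, simply omit the disjunction over $\kappa$.
\end{remark}

\section{Conclusion}

The two reductions show that causal satisfiability with summation and $\succETR$ can be written directly in terms of each other. They also show how little of the language is responsible for its complexity. The operator $\Sum$ enters \eqref{eq:psi} only to say that an equation holds for all values of the wires, and free range variables say this already. Replacing each summed equation by $G_Q\cdot H^+\approx G_Q\cdot H^-$ therefore gives the following.

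\begin{corollary}
Over $\mathcal{M}_N$, satisfiability is $\succR$-complete for the probabilistic language with free range variables but with no summation operators, coefficients or conditional probabilities.
\end{corollary}

Thus summation and free variables each suffice to raise the complexity from $\exists\mathbb{R}$ to $\succR$, and having both, together with counterfactuals, raises it no further. The upper bound relies on finite ranges, both to count events and to unfold sums. It does not address the question of \citet{IIM} about the degree of undecidability when ranges may be infinite.

\end{document}
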